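\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}[thmL]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\hA}{\widehat A}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
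\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\coker}{coker}

\title[Euler characteristics and domino numbers]{Euler characteristics and domino numbers of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any smooth proper variety $X$ of maximal Albanese dimension in positive characteristic, we bound $\chi(X,\omega_X)$ from below in terms of domino numbers. In particular, $\chi(X,\omega_X)\geq 0$ as soon as the Witt vector cohomology of $X$ is finitely generated. If $X$ is not of general type, we prove that $\chi(X,\omega_X)=0$ with no further hypothesis. We also determine the abelian varieties on which every Cartier module has nonnegative semistable Euler characteristic. The main tool is a generic vanishing theorem for Witt vector cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

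\subsection{Main results}

By the generic vanishing theorem of Green and Lazarsfeld \cite{GL87}, a complex projective manifold with generically finite Albanese morphism satisfies $\chi(X,\omega_X)\geq0$. In characteristic $p$, Baudin \cite[Theorem A]{Bau25a} obtained this inequality for \emph{weakly ordinary} varieties, that is, when Frobenius acts bijectively on all the groups $H^j(X,\cO_X)$.

We prove an inequality that applies to every smooth proper variety of maximal Albanese dimension. Up to modules of finite length, the torsion submodule of $H^j(X,W\cO_X)$ is an iterated extension of copies of $k[[V]]$. The number of copies is the \emph{domino number} $T^j(X)$, written $T^{0,j}$ by Illusie and Raynaud \cite{IR83}. It vanishes exactly when $H^j(X,W\cO_X)$ is finitely generated over $W=W(k)$.

\begin{thmL}\label{A}
Let $X$ be a smooth proper variety of dimension $n$ and of maximal Albanese dimension. Then
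\[ \chi(X,\omega_X)\ \geq\ -\bigl(T^{n-1}(X)+T^{n-3}(X)+T^{n-5}(X)+\cdots\bigr). \]
In particular, $\chi(X,\omega_X)\geq0$ if $H^j(X,W\cO_X)$ is finitely generated over $W$ whenever $n-j$ is odd.
\end{thmL}

We have $T^j(X)=0$ if $j\leq1$, and also if Frobenius is injective on $H^j(X,\cO_X)$. So Theorem \ref{A} contains Baudin's inequality. It also gives $\chi(X,\omega_X)\geq0$ for all Hodge--Witt varieties of maximal Albanese dimension, whatever their Albanese variety. In dimensions $n=3$ and $4$, the only group that matters is $H^{n-1}(X,W\cO_X)$.

Baudin derives his theorem from the inequality $\chi_{ss}(A,\cM)\geq0$ for Cartier modules $\cM$ on an ordinary abelian variety $A$, where $\chi_{ss}$ is the semistable Euler characteristic. In the remark after \cite[Proposition E]{Bau25a}, he expects this to hold whenever $A$ has no simple factor of $p$-rank zero. We prove this and its converse, along with a statement for every slope smaller than one. Let $h^j_\lambda(X)$ be the dimension of the slope $\lambda$ part of $H^j_{\crys}(X/W)[1/p]$, and put $\chi_\lambda(X)=\sum_j(-1)^jh^j_\lambda(X)$.

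\begin{thmL}\label{B}
For an abelian variety $A$, the following are equivalent.
\begin{enumerate}
\item No simple factor of $A$ has $p$-rank zero.
\item For every smooth proper variety $X$ with a generically finite morphism to $A$, and every $0\leq\lambda<1$, we have $(-1)^{\dim X}\chi_\lambda(X)\geq0$.
\item For every Cartier module $\cM$ on $A$, we have $\chi_{ss}(A,\cM)\geq0$.
\end{enumerate}
\end{thmL}

For $\lambda=0$ and $A$ ordinary, statement (2) is \cite[Theorem B]{Bau25a}. Using all slopes, we get a sharp form of Theorem \ref{A}.

\begin{corL}\label{C}
Let $X$ be a smooth proper variety of dimension $n$, with a generically finite morphism to an abelian variety having no simple factor of $p$-rank zero. Then $\chi_{ss}(X,\omega_X)\geq0$, and
\[ \chi(X,\omega_X)\ \geq\ \chi_{ss}(X,\omega_X)+T^n(X)-T^{n-1}(X)+T^{n-2}(X)-\cdots. \]
For every $p$ and every $n\geq2$, equality holds for some $X$ on which the alternating sum of domino numbers is nonzero.
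\end{corL}

The assumption on the $p$-rank is needed: a supersingular abelian surface has $\chi=0$ and $\chi_{ss}=T^2=1$.

For varieties that are not of general type, the ordinarity hypothesis of \cite[Theorem C]{Bau25a} can be removed altogether.

\begin{thmL}\label{D}
Let $X$ be a smooth proper variety which is not of general type, and let $a\colon X\to A$ be a generically finite morphism to an abelian variety. Then
\[ \chi(X,\omega_X)=0. \]
If $\dim X=3$, then moreover $R^ia_*\omega_X=0$ for all $i>0$.
\end{thmL}

Baudin proved the last vanishing up to nilpotence for $A$ ordinary. He asked whether it holds exactly when $X$ is also weakly ordinary, so Theorem \ref{D} answers that part of his first question.

\begin{questions}
We leave two points open.
\begin{enumerate}
\item Unlike Corollary \ref{C}, Theorem \ref{A} is not shown to be sharp. Can equality hold there with a nonzero right-hand side?
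\item If $X$ is weakly ordinary and $\chi(X,\omega_X)=0$, then its Albanese image is fibered by abelian varieties \cite[Theorem D]{Bau25a}. Is finite generation of Witt vector cohomology enough for this?
\end{enumerate}
\end{questions}

\subsection{Strategy of proofs}

The argument of \cite{Bau25a} uses Cartier crystals and the Witt canonical sheaf, which only see slope zero. We work with truncated Witt vectors instead. Let $a\colon X\to A$ be generically finite, and let $[L]_e$ be the Teichm\"uller lift to $W_e\cO_X$ of a general $L\in\hA$. The $W$-modules $G^j_e=H^j(X,[L]_e)$ have finite length $\ell$, and
\[ e\,\chi(X,\cO_X)=\sum_j(-1)^j\ell(G^j_e),\qquad \ell(G^j_e)=\ell(G^j_e/p^N)+\ell(p^NG^j_e). \]
Semicontinuity bounds $\ell(G^j_e/p^N)$ by $eT^j(X)+O(1)$. The remaining term is the subject of our generic vanishing theorem.

\subsubsection{Generic vanishing for Witt vector cohomology}

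\begin{thmL}\label{E}
For every $\varepsilon>0$ there is an integer $N$ such that $\ell(p^NG^j_e)\leq\varepsilon e$ for all $j<\dim X$ and all $e\geq1$.
\end{thmL}

To prove it, we pull $X$ back by multiplication by $m$ on $A$ and restrict to a hyperplane section. The cover has degree $m^{2\dim A}$, while the cohomology of the section has size $O(m^{2\dim A-2})$. This is a version of Pardini's covering trick \cite{Par05}. For $\ell$-adic sheaves, the same tower is studied in \cite{BSS18}, and by means of hyperplane sections in \cite{RCS26}. Theorem \ref{B} comes from comparing $G^j_e$ with cohomology along a $\bZ_p$-tower whose characters are Zariski dense in $\hA$.

\subsubsection{A uniform Lefschetz theorem}

The hyperplane section above is only nef and big. We need the kernel of the restriction map to be killed by a power of $p$ that depends on neither $e$ nor $L$ (Theorem \ref{lefschetz}). For the untwisted cohomology up to isogeny, the ample case is due to Berthelot, Bloch and Esnault \cite{BBE07}, and the big and semiample case to Baudin \cite[Theorem B]{Bau25b}. Tanaka \cite{Tan22} treated ample Teichm\"uller twists. Our proof resolves $W_eI$, for an invertible ideal $I$, by logarithmic de Rham--Witt complexes that do not depend on $e$. The resolution is built from the first step of Nygaard's filtration \cite{Nyg81}. We then change the twist by a residue argument in the style of Esnault--Viehweg \cite{EV92} and Hara \cite{Har98}.

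Theorem \ref{D} is independent of all this. We show that an abelian variety acts birationally on $X$, using results of Hacon--Patakfalvi--Zhang \cite{HPZ19} and Tanaka \cite{Tan18}. We conclude by the birational invariance theorem of Chatzistamatiou and R\"ulling \cite{CR11}.

\subsection{Notations}

\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, and a morphism is generically finite if it is so onto its image.
\item We write $\ell$ for length over $W$, and $M[x]$ for the kernel of an operator $x$ on $M$.
\item We denote by $A$ an abelian variety of dimension $g$, and by $\hA$ its dual. Closed points of $\hA$ are viewed as line bundles on $A$, or on any scheme over $A$.
\item For a line bundle $L$, the invertible $W_e\cO$-module $[L]_e$ has as transition functions the Teichm\"uller lifts of those of $L$. It has a filtration with quotients $F^i_*(L^{p^i})$, $0\leq i<e$. For an ideal $I$, the ideal $W_eI$ consists of the Witt vectors with components in $I$.
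\item A Cartier module is a coherent sheaf $\cM$ with a map $\theta\colon F_*\cM\to\cM$. On a proper variety, $h^i_{ss}(\cM)$ is the dimension of the image of $\theta^e$ on $H^i(\cM)$ for $e\gg0$. The number $\chi_{ss}=\sum(-1)^ih^i_{ss}$ is additive in exact sequences.
\end{itemize}

\section{Preliminaries}

\subsection{Witt vector cohomology}

The material here goes back to \cite{Ser58,Ill79,Cre85}. Let $\Lambda=W_\sigma[[V]]$ be the Noetherian ring of power series with $V\sigma(w)=wV$. Consider a finitely generated left $\Lambda$-module $M$ with $\ell(M/VM)<\infty$. Its $V$-power torsion has finite length, and its subquotients are modules of the same kind. The number
\[ \mu(M)=\ell(M/VM)-\ell(M[V]) \]
is additive by the snake lemma, and $\ell(M/V^eM)=e\mu(M)+\ell(M[V^e])$. Hence $\mu(M)\geq0$, with equality exactly when $M$ has finite length.

Let $M_{\tors}$ be the $p$-power torsion. Additivity gives
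\[ \mu(M/p^N)=\mu(M[p^N])\leq\mu(M_{\tors}). \]
Applied to $M/M_{\tors}$, this shows that $M/M_{\tors}$ is finite free over $W$.

Let $X$ be a smooth proper variety, and let $\bL$ be a lisse $\bZ_p$-sheaf on $X$ which is an iterated extension of copies of $\bZ_p$. Put
\[ H^j_e(\bL)=H^j(X,W_e\cO_X\otimes_{\bZ_p}\bL),\qquad M^j(\bL)=\varprojlim_e H^j_e(\bL). \]
The $H^j_e(\bL)$ have finite length, so there are exact sequences
\begin{equation}\label{ses}
0\to M^j(\bL)/V^e\to H^j_e(\bL)\to M^{j+1}(\bL)[V^e]\to0.
\end{equation}
Thus $M^j(\bL)$ is $V$-adically complete, and is a module of the above kind. The $F$-isocrystal $M^j(\bL)[1/p]$ has slopes in $[0,1)$. Let $h^j_\lambda(\bL)$ be the dimension of its slope $\lambda$ part, and put $T^j(\bL)=\mu(M^j(\bL)_{\tors})$. For $\bL=\bZ_p$ these are the numbers $h^j_\lambda(X)$ and $T^j(X)$ of the introduction \cite[II.3.5]{Ill79}. Since $FV=p$, we have
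\begin{equation}\label{mu}
\mu(M^j(\bL))=T^j(\bL)+\sum_{0\leq\lambda<1}(1-\lambda)h^j_\lambda(\bL).
\end{equation}
The last term of \eqref{ses} has length bounded independently of $e$. Therefore
\begin{equation}\label{growth}
e\,\mu(M^j(\bL))\leq\ell(H^j_e(\bL)),\qquad \lim_{e\to\infty}\frac{\ell(H^j_e(\bL)/p^N)}{e}=\mu(M^j(\bL)/p^N)\leq T^j(\bL).
\end{equation}
Taking $e=1$ in \eqref{ses} and using \eqref{mu} gives Crew's formula
\begin{equation}\label{crew}
\chi(X,\cO_X)=\sum_j(-1)^jT^j(X)+\sum_{0\leq\lambda<1}(1-\lambda)\chi_\lambda(X).
\end{equation}

\begin{lem}
We have $T^j(X)=0$ if and only if $M=H^j(X,W\cO_X)$ is finitely generated over $W$. This holds if $j\leq1$, or if Frobenius is injective on $H^j(X,\cO_X)$.
\end{lem}

\begin{proof}
The equivalence follows from the above, and the case $j\leq1$ is classical \cite[II.2]{Ill79}. In the last case, $F$ is bijective on $M/VM\subseteq H^j(X,\cO_X)$, so $FM=M$ by Nakayama's lemma. Then $M/pM=M/VM$ has finite length.
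\end{proof}

\begin{lem}\label{trace}
Let $f\colon Y\to X$ be a generically finite morphism of constant degree $d>0$ between smooth proper $k$-schemes of pure dimension $n$. Then $d$ kills the kernel of $f^*\colon H^j(X,W_e\cO_X)\to H^j(Y,W_e\cO_Y)$.
\end{lem}

\begin{proof}
We may assume that $X$ is connected. By \cite{Eke84}, the product pairs $H^j(X,W_e\cO_X)$ perfectly with $H^{n-j}(X,W_e\Omega^n_X)$, with values in $H^n(X,W_e\Omega_X^n)=H^{2n}_{\crys}(X/W_e)\cong W_e$. On this last group, $f^*$ multiplies the trace by $d$. So if $f^*x=0$, then $d\cdot x$ pairs to zero with every class.
\end{proof}

Call $\pi\colon X'\to X$ an \emph{admissible cover} if it is a torsor under a finite abelian group of order prime to $p$. Then $\pi_*\cO_{X'}=\bigoplus L_\chi$, where the $L_\chi$ are torsion line bundles indexed by the characters of the group, and
\begin{equation}\label{cover}
\pi_*W_e\cO_{X'}=\bigoplus_\chi[L_\chi]_e.
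\end{equation}
Indeed, the canonical trivializations of the $\pi^*L_\chi$ give a map from right to left. It is bijective on the quotients of the $V$-filtration, because $\chi\mapsto\chi^p$ permutes the characters.

\subsection{The Fourier--Mukai transform}

Let $R\widehat S\colon D^b(A)\to D^b(\hA)$ be the Fourier--Mukai functor, and put $\FM=R\widehat S\circ R\mathcal{H}om(-,\omega_A[g])$. This is an anti-equivalence. For a coherent sheaf $\cM$, the derived fiber of $\FM(\cM)$ at $L$ is $R\Gamma(A,\cM\otimes L^{-1})^\vee$. We also have $\FM(F_*\cM)=v^*\FM(\cM)$, where $v$ is the Verschiebung of $\hA$. It is flat, and acts on the underlying space as multiplication by $p$.

\begin{thm}[{\cite[Theorem 3.1.1]{HP16}; see also \cite{Bau25c}}]\label{HP}
Let $(\cM,\theta)$ be a Cartier module on $A$. For $e\gg0$, the map $\FM(\cM)\to v^{e*}\FM(\cM)$ induced by $\theta^e$ is zero on $\cH^i$ for all $i\neq0$.
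\end{thm}

In particular, for $e\gg0$ and $i>0$, the map $R^i\widehat S(\theta^e)$ vanishes at the generic point of $\hA$.

\section{A uniform Lefschetz theorem}

The aim of this section is the following result.

\begin{thm}\label{lefschetz}
Let $X$ be a smooth proper variety of dimension $n$, and let $D$ be a nef and big effective divisor on $X$. There is an integer $N$ such that $p^N$ kills the kernel of
\[ H^j(X,[L]_e)\to H^j(D,[L|_D]_e) \]
for all $j<n$, all $e\geq1$, and all line bundles $L$ of finite order prime to $p$.
\end{thm}

Given an admissible cover $X'\to X$ and a morphism $Y\to X$, we write $Y'=Y\times_XX'$. Divisors, and the complexes attached to them, keep their names on these covers.

\subsection{Twisted logarithmic de Rham--Witt complexes}

Let $X$ be smooth of dimension $n$, let $B$ be a reduced simple normal crossings (snc) divisor, and let $u\colon U\to X$ be its complement. Let $W_s\Omega^\bullet_X(\log B)\subseteq u_*W_s\Omega^\bullet_U$ be the subalgebra generated by $W_s\Omega_X^\bullet$ and the forms $d\log[t]$, where $t$ is a local equation of a component of $B$. If $\Delta$ is a divisor supported on $B$, with local equation $h$, we set
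\[ \cC_s(\Delta)=[h]\cdot W_s\Omega^\bullet_X(\log B),\qquad \cC(\Delta)=\varprojlim_s\cC_s(\Delta). \]
These are complexes because $d[h]=[h]\,d\log[h]$. They get smaller as $\Delta$ increases.

\begin{lem}\label{residue}
Let $B_1$ be a component of $B$, with coefficient $c$ in $\Delta$. Then $c$ kills the cohomology sheaves of $\cC(\Delta)/\cC(\Delta+B_1)$.
\end{lem}

\begin{proof}
The statement is local. So we may assume that $X=\Spec R$ is \'etale over
\[ P=k[t_1,\dots,t_r,t_{r+1}^{\pm1},\dots,t_n^{\pm1}], \]
with $B=\{t_1\cdots t_r=0\}$, $B_1=\{t_1=0\}$ and $h=\prod_{i\leq r} t_i^{\Delta_i}$. Let $P_s$ be the same ring with coefficients in $W_s$, and let $R_s$ be the \'etale $P_s$-algebra lifting $R$. The map $P_s\to W_s(P)$ with $t_i\mapsto[t_i]$ extends uniquely to a map $R_s\to W_s(R)$ lifting the identity of $R$. We claim that the induced map
\begin{equation}\label{comparison}
h\cdot\Omega^\bullet_{R_s/W_s}(\log B)\to\Gamma(X,\cC_s(\Delta))
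\end{equation}
is a quasi-isomorphism.

Suppose first that $R=P$. By \cite[I.2]{Ill79}, the complex $W_s\Omega^\bullet$ of the torus is a direct sum of subcomplexes indexed by weights $w\in\bZ[1/p]^n$. The summand of weight $w$ is spanned by the products of $x$ or $dx$ with forms $d\log[t_i]$, where $x$ is a Witt vector of weight $w$. If $w$ is integral, it equals $[t]^w\bigwedge_{W_s}^\bullet(d\log[t_1],\dots,d\log[t_n])$. Otherwise it is acyclic. The target of \eqref{comparison} is the sum of the summands with $w_i\geq\Delta_i$ for all $i\leq r$. The source maps isomorphically onto the integral ones among them. This proves the claim for $P$.

In general, let $\varphi$ be the Frobenius lift on $P_s$ with $\varphi(t_i)=t_i^p$. The differentials of both complexes are $P_s$-linear through $\varphi^s$. By \'etale base change for de Rham--Witt forms \cite[I.1.14]{Ill79}, the map \eqref{comparison} for $R$ is obtained from the one for $P$ by the flat base change $R_s\otimes_{P_s,\varphi^s}-$. The claim follows.

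All transition maps in $s$ are surjective, so we may pass to the limit. Put $\widehat R=\varprojlim R_s$. We find that $\Gamma(X,\cC(\Delta))/\Gamma(X,\cC(\Delta+B_1))$ is quasi-isomorphic to $h\widehat\Omega^\bullet_{\widehat R}(\log B)/t_1h\widehat\Omega^\bullet_{\widehat R}(\log B)$. On this quotient, the contraction $\iota$ with $t_1\partial/\partial t_1$ satisfies $d\iota+\iota d=c$.
\end{proof}

Now let $\Delta$ be effective, with ideal $I$. Projection to degree zero followed by $W\cO_X\to\cO_X$ gives a surjection of complexes $\cC(\Delta)\to I$. Let $\cN(\Delta)$ be its kernel.

\begin{lem}\label{resolution}
For every $e\geq1$, there is an exact sequence of complexes of abelian sheaves
\[ 0\to\cN(\Delta)^{\oplus e}\xrightarrow{\ \beta\ }\cC(\Delta)^{\oplus e}\xrightarrow{\ \alpha\ }W_eI\to0, \]
compatible with pullback along dominant morphisms of snc pairs.
\end{lem}

\begin{proof}
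In degree zero, $\cN(\Delta)$ is $[h]VW\cO_X=V([h]^pW\cO_X)$. In positive degrees it agrees with $\cC(\Delta)$. Define $\phi\colon\cN(\Delta)\to\cC(\Delta)$ by $\phi(Vx)=x$ in degree zero, and by $\phi=p^{q-1}F$ in degree $q\geq1$. It takes values in $\cC(p\Delta)\subseteq\cC(\Delta)$. It is a map of complexes because $FdV=d$ and $dF=pFd$. Put
\[ \beta(y_0,\dots,y_{e-1})=(y_0,\ y_1-\phi y_0,\ \dots,\ y_{e-1}-\phi y_{e-2}), \]
and in degree zero put $\alpha(x_0,\dots,x_{e-1})=\sum V^ix_i$. Then $\alpha\beta(y)=V^{e-1}y_{e-1}$ lies in $V^eW\cO_X$, so it vanishes in $W_eI$.

Filter the two direct sums by the vanishing of the first $i$ coordinates, and filter $W_eI$ by the $V^iW_{e-i}I$. Each graded piece of our sequence is the exact sequence $0\to\cN(\Delta)\to\cC(\Delta)\to I\to0$.
\end{proof}

\subsection{Killing cohomology by alterations}

We first record a vanishing for sufficiently ample twists; compare \cite{Tan22}. Tensor products with Teichm\"uller lifts are taken at each finite level before passing to the limit.

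\begin{lem}\label{ample}
Let $X$ be a smooth projective variety of dimension $n$. There is an ample divisor $H_0$ such that, whenever $\Delta-H_0$ is nef and $X'\to X$ is an admissible cover, the following hold.
\begin{enumerate}
\item $H^j(X',[\cO(-\Delta)]\otimes W\Omega^q_{X'})=0$ for all $j<n$ and all $q$.
\item $H^n(X',[\cO(-\Delta)])$ has no $p$-torsion.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal E$ run over the finitely many vector bundles $\Omega^q_X$ and $B\Omega^q_X\subseteq F_*\Omega_X^q$. By Fujita's theorem \cite{Fuj83} and Serre duality, we can choose $H_0$ so that $H^j(X,\mathcal E\otimes L(-p^i\Delta))=0$ for all $j<n$, all $i\geq0$, all numerically trivial $L$, and all $\Delta$ with $\Delta-H_0$ nef. Then $H^j(X',\mathcal E(-p^i\Delta))=0$ for $j<n$ as well.

By \cite[I.3.9]{Ill79}, the kernel of $W_{s+1}\Omega^q\to W_s\Omega^q$ is an extension of $F^s_*\Omega^{q-1}/Z_s\Omega^{q-1}$ by $F^s_*\Omega^q/B_s\Omega^q$. The Cartier operator identifies $Z_i\Omega^q/Z_{i+1}\Omega^q$ with $B\Omega^{q+1}$, and $Z_s\Omega^q/B_s\Omega^q$ with $\Omega^q$. Hence the $W_s\cO$-module $W_s\Omega^q$ is an iterated extension of sheaves $F^i_*\mathcal E$. The projection formula gives (1) at each finite level, and therefore in the limit.

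Likewise $W_s\cO/p$ is an iterated extension of $\cO$ and of sheaves $F^i_*B\Omega^1$. So $H^{n-1}(X',[\cO(-\Delta)]/p)=0$, which gives (2).
\end{proof}

\begin{prop}\label{onestep}
Let $X$ be a smooth projective variety of dimension $n$, let $B$ be an snc divisor, and let $D$ be a nef and big effective divisor supported on $B$. There are an alteration $f\colon Y\to X$, with $Y$ smooth and projective, and an snc divisor $B_Y\supseteq f^{-1}(B)$ with the following property. For each $r\gg0$ there is an integer $N$ such that, for every admissible cover $X'\to X$, the map
\[ p^Nf^*\colon H^j(X',\cC(rD))\to H^j(Y',\cC(rf^*D)) \]
is zero for $j<n$, and is zero on the $p$-power torsion for $j=n$.
\end{prop}

\begin{proof}
By Kodaira's lemma, $r_1D-E$ is ample for some $r_1>0$ and some effective $E$. Put $\Gamma=B+E$, and take $H_0$ from Lemma \ref{ample}. Fix $l$ so large that $l(r_1D-E)-q\Gamma-H_0$ is nef for $0\leq q\leq n$. For $r\geq lr_1$, set
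\[ \Delta_q=rD-lE-q\Gamma. \]
Then $\Delta_q-H_0$ is nef. Let $h_q$ be a local equation of $\Delta_q$, and consider the sheaves $\cK^q=[h_q]\,W\Omega^q_X$ of de Rham--Witt forms with poles along $\Gamma$.

If $t$ is a local equation of a component of $\Gamma$, then $d\log[t]$ becomes regular after multiplication by the Teichm\"uller lift of an equation of $\Gamma$. It follows that $\cK^\bullet$ is a complex, and that it contains $\cC(rD)$. By Lemma \ref{ample}, $H^j(X',\cK^\bullet)=0$ for $j<n$, and $H^n(X',\cK^\bullet)\subseteq H^n(X',\cK^0)$ has no $p$-torsion.

By \cite[Theorem 4.1]{dJ96}, there is an alteration $f\colon Y\to X$ with $Y$ smooth and projective and $B_Y=f^{-1}(\Gamma)_{\red}$ snc. It does not depend on $r$. Pullback of forms gives a commutative square
\[
\begin{array}{ccc}
H^j(X',\cC(rD))&\longrightarrow&H^j(X',\cK^\bullet)\\
\big\downarrow&&\big\downarrow\\
H^j(Y',\cC(rf^*D))&\longrightarrow&H^j(Y',\cC(f^*\Delta_n)).
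\end{array}
\]
The classes in the statement die under the top arrow. It remains to bound the exponent of the kernel of the bottom arrow.

For $r\gg0$, every component of $f^*D$ has positive coefficient in $f^*\Delta_n$. Pass from $f^*\Delta_n$ to $rf^*D$ by adding one prime divisor at a time. Before each step, the coefficient $c$ of the divisor being added is nonzero: it is positive for a component of $f^*D$, and negative otherwise. By Lemma \ref{residue}, the cohomology on $Y'$ of the corresponding quotient complex is killed by $c^{n+1}$. The product of these integers kills the kernel of the bottom arrow, and it does not depend on $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Each $L$ in the statement is a summand of $\pi_*\cO_{X'}$ for some admissible cover $\pi\colon X'\to X$. By \eqref{cover}, it suffices to find $N$ such that $p^N$ kills the kernel of
\[ H^j(X',W_e\cO_{X'})\to H^j(D',W_e\cO_{D'}) \]
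for all admissible covers, all $e$ and all $j<n$.

Choose an alteration $Y_0\to X$ with $Y_0$ smooth and projective, on which the preimage of $D$ has snc support. Apply Proposition \ref{onestep} twice to get $Y_2\xrightarrow{f_2}Y_1\xrightarrow{f_1}Y_0$. Fix an $r$ that works for both steps, with exponents $N_1$ and $N_2$. On each $Y_i$, write $I$, $\cC$ and $\cN$ for the ideal and the complexes attached to the pullback of $rD$.

Let $x$ lie in the kernel above, so that it comes from $H^j(X',W_e(\cO(-D)))$. If $p^b\geq r$, then multiplication by $p^b=V^bF^b$ maps $W_e(\cO(-D))$ into $W_e(\cO(-rD))$. Hence the pullback of $p^bx$ to $Y_0'$ is the image of some $y\in H^j(Y_0',W_eI)$. Lemma \ref{resolution} gives exact sequences
\[ H^j(Y_i',\cC)^{\oplus e}\to H^j(Y_i',W_eI)\xrightarrow{\ \delta\ }H^{j+1}(Y_i',\cN)^{\oplus e}, \]
compatible with $f_1^*$ and $f_2^*$.

The components of $\delta y$ are killed by $p^e$. Since $j+1\leq n$, their images in $H^{j+1}(Y_0',\cC)$ are killed by $p^{N_1}f_1^*$. The kernel of $H^{j+1}(Y_1',\cN)\to H^{j+1}(Y_1',\cC)$ is killed by $p$, because $\cC/\cN=I$. Therefore $\delta(p^{N_1+1}f_1^*y)=0$, and $p^{N_1+1}f_1^*y$ comes from $H^j(Y_1',\cC)^{\oplus e}$. That group is killed by $p^{N_2}f_2^*$.

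We conclude that $p^{b+N_1+N_2+1}x$ pulls back to zero on $Y_2'$. By Lemma \ref{trace}, it is killed by the degree of $Y_2\to X$. None of these constants depends on $e$ or on $X'$.
\end{proof}

\section{Generic vanishing for Witt vector cohomology}

In this section, $X$ is a smooth proper variety of dimension $n\geq1$, and $a\colon X\to A$ is generically finite.

\subsection{Generic cohomology and $\bZ_p$-towers}

An \emph{arc} is a morphism $\Spec k[[t]]\to\hA$ sending the closed point to $0$. We call it \emph{dense} if it is dominant. Dense arcs exist, since $k((t))$ has infinite transcendence degree over $k$.

Let $\xi\colon\pi_1(A)\to\bZ_p$ be a continuous homomorphism. The character $(1+t)^\xi$ defines compatible line bundles on the schemes $A\times\Spec k[t]/t^s$, and hence an arc $\gamma_\xi$. The assignment $\xi\mapsto\gamma_\xi$ is the usual isomorphism $H^1(A,\bZ_p)\cong\Hom(\mu_{p^\infty},\hA)$. Both sides are free $\bZ_p$-modules, of rank equal to the $p$-rank of $A$.

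We write $\bL_s$ for the lisse sheaf $\bZ_p[u]/u^s$ with monodromy $(1+u)^\xi$, on $A$ or on $X$. It is an iterated extension of $s$ copies of $\bZ_p$.

\begin{lem}\label{dense}
If $A$ has no simple factor of $p$-rank zero, then $\gamma_\xi$ is dense for some $\xi$.
\end{lem}

\begin{proof}
The closure of the image of $\gamma_\xi$ is integral and stable under addition, so it is an abelian subvariety. For an abelian subvariety $B\subsetneq\hA$, the quotient $\hA/B$ has positive $p$-rank. Thus $\Hom(\mu_{p^\infty},B)$ has smaller rank than $\Hom(\mu_{p^\infty},\hA)$, and is nowhere dense in it. There are only countably many such $B$, so Baire's theorem applies.
\end{proof}

\begin{prop}\label{generic}
For all $j$ and $e$, there is a $W$-module $G^j_e$ of finite length with the following properties.
\begin{enumerate}
\item $H^j(X,[L]_e)\cong G^j_e$ for all $L$ in a dense open subset of $\hA$.
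\item $\ell(G^j_e/p^N)\leq\ell(H^j(X,W_e\cO_X)/p^N)$ for all $N$.
\item If $\gamma_\xi$ is dense, then for each $N$ the difference $\ell(H^j_e(\bL_s)/p^N)-s\,\ell(G^j_e/p^N)$ is nonnegative, and is bounded independently of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a family.} Put $q=p^{e-1}$. For a flat $W$-algebra $R'$, let $\mathcal X_{R'}=W_eX\times_W\Spec R'$. It contains $X\times\Spec(R'/p)$ as the closed subscheme whose ideal $J$ is generated by $VW_{e-1}\cO_X$. We have $p\in J$ and $J^e=0$, so $(1+J)^q=1$. Hence lifting a unit and raising it to the power $q$ is a well-defined homomorphism of sheaves of units.

Apply this to transition functions. Each $x\in\hA(R'/p)$ then gives a line bundle on $\mathcal X_{R'}$, functorially in $R'$. Let $C(R',x)$ be its derived global sections. For $R'=W$, the line bundle is $[x^{\otimes q}]_e$. As all the algebras are flat over $W$, Tor-independent base change gives $C(R',x)\otimes^L_{R'}R''=C(R'',x)$.

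Choose a smooth $W$-algebra $R$, which is a domain, such that $\Spec(R/p)$ is an affine neighbourhood of $0\in\hA$. Since $R$ is regular and $\mathcal X_R$ is proper over $R$, the complex attached to the tautological point is represented by a bounded complex $P^\bullet$ of finite projective $R$-modules. The complex $P^\bullet[1/p]$ is exact. Let $\rho$ be the rank of the image of its $j$-th differential, and put $Q=\coker(P^{j-1}\to P^j)$.

If $R'$ is an $R$-algebra which is free of rank $b$ over $W$, then the image of the $j$-th differential of $P^\bullet\otimes R'$ is free of rank $\rho b$ over $W$. So, as $W$-modules,
\begin{equation}\label{Q}
Q\otimes_RR'\cong H^j(C(R',x))\oplus W^{\rho b}.
\end{equation}

\emph{Step 2: the generic point.} Over the discrete valuation ring $R_{(p)}$, write
\[ Q_{(p)}\cong R_{(p)}^\rho\oplus\bigoplus_iR_{(p)}/p^{a_i},\qquad\text{and define}\qquad G^j_e=\bigoplus_iW/p^{a_i}. \]
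This decomposition holds over $R[1/h]$ for some $h\notin pR$. Every closed point $x$ of $\Spec(R/p)[1/h]$ lifts to a map $R[1/h]\to W$. By \eqref{Q}, we get $H^j(X,[x^{\otimes q}]_e)\cong G^j_e$. Multiplication by $q$ is an isogeny of $\hA$, so this proves (1).

\emph{Step 3: arcs.} By smoothness, a dense arc lifts to a map $R\to W[[t]]$. The image of $h$ is not divisible by $p$. Hence $M=Q\otimes_RW[[t]]/p^N$ has length $N\rho+\ell(G^j_e/p^N)$ at the prime $(p)$. For a distinguished polynomial $\psi$ of degree $b$, d\'evissage to the modules $k[[t]]$ and $k$ gives
\[ \ell(M/\psi)-\ell(M[\psi])=b\bigl(N\rho+\ell(G^j_e/p^N)\bigr). \]
Together with \eqref{Q} for $R'=W[[t]]/\psi$, this yields
\begin{equation}\label{arc}
\ell\bigl(H^j(C(R',x))/p^N\bigr)-b\,\ell(G^j_e/p^N)=\ell(M[\psi]).
\end{equation}
The right-hand side is at most the length of the largest finite length submodule of $M$. Taking $\psi=t$ gives (2).

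For (3), use the arc $\gamma_\xi$ and take $\psi=u^s$, where $u=(1+t)^q-1$. In the \'etale topology, the line bundle on $X\times\Spec(R'/p)$ has constant transition functions given by $(1+t)^\xi$. So the line bundle on $\mathcal X_{R'}$ is given by $(1+t)^{q\xi}=(1+u)^\xi$. The ring $R'$ is free of rank $q$ over $W[u]/u^s$. Hence $H^j(C(R',x))\cong H^j_e(\bL_s)^{\oplus q}$ and $b=qs$. Dividing \eqref{arc} by $q$ gives (3).
\end{proof}

\subsection{The vanishing theorem}

Fix a very ample divisor $H$ on $A$, and let $m_A$ denote multiplication by $m$.

\begin{lem}\label{small}
For each $K\in D^b(A)$ there is a constant $c$ such that
\[ \sum_j\dim H^j(A,m_A^*K\otimes^L\cO_Z\otimes L)\leq c\,m^{2g-2} \]
for all $m\geq1$, all $Z\in|H|$ and all $L\in\hA$.
\end{lem}

\begin{proof}
The objects satisfying such a bound form a thick subcategory. The sheaves $\cO(iH)$ with $2\leq i\leq g+2$ generate $D^b(A)$ as a thick subcategory \cite[Theorem 4]{Orl09}. So we may take $K=\cO(iH)$ with $i\geq2$. The line bundles $m_A^*K\otimes L$ and $m_A^*K\otimes L(-Z)$ are ample, of numerical classes $im^2H$ and $(im^2-1)H$. They have no higher cohomology. The sum is therefore $\bigl((im^2)^g-(im^2-1)^g\bigr)\chi(A,\cO(H))$.
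\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $c$ be the constant of Lemma \ref{small} for $K=Ra_*\cO_X$. Fix $m$ prime to $p$ with $c/m^2\leq\varepsilon$. Let $\pi\colon X_m\to X$ be the base change of $m_A$, and let $a_m\colon X_m\to A$ be the other projection. Choose $Z\in|H|$ that contains the image of no component of $X_m$. Then $D=a_m^*Z$ is nef and big on each component. Let $N$ be an integer satisfying Theorem \ref{lefschetz} on all these components.

Now fix $e$ and $j<n$. Torsion points of order prime to $p$ are dense in $\hA$. So there is such a point $L$ for which the whole coset $L+\hA[m]$ lies in the open set of Proposition \ref{generic}(1). Put $L'=\pi^*a^*L=a_m^*m_A^*L$. By \eqref{cover} and the projection formula,
\[ H^j(X_m,[L']_e)\cong(G^j_e)^{\oplus m^{2g}}. \]
The kernel of restriction to $D$ is killed by $p^N$. Hence
\[ m^{2g}\,\ell(p^NG^j_e)\leq\ell\bigl(H^j(D,[L'|_D]_e)\bigr)\leq\sum_{i=0}^{e-1}h^j\bigl(D,L'^{\,p^i}\bigr). \]
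Flat base change gives $Ra_{m*}\cO_D=m_A^*K\otimes^L\cO_Z$. So each term of the last sum is at most $cm^{2g-2}$, and $\ell(p^NG^j_e)\leq ec/m^2\leq\varepsilon e$.
\end{proof}

We will use Theorem \ref{E} in the following form. Put $\tau^j=\limsup_e\ell(G^j_e)/e$, which is at most $\max_Lh^j(X,L)$. Then
\begin{equation}\label{tau}
\tau^j=\sup_N\ \limsup_{e\to\infty}\frac{\ell(G^j_e/p^N)}{e}\qquad\text{for }j<n.
\end{equation}

\section{Proof of the main results}

All statements about a variety $X$ are trivial when $X$ is a point, so we assume that $n=\dim X\geq1$.

\subsection{The general inequality}

\begin{proof}[Proof of Theorem \ref{A}]
Let $a\colon X\to A$ be the Albanese morphism. Proposition \ref{generic}(2) and \eqref{growth} give $\limsup_e\ell(G^j_e/p^N)/e\leq T^j(X)$ for every $N$. By \eqref{tau}, we obtain $\tau^j\leq T^j(X)$ for $j<n$.

For $L\in\hA$, each of the $e$ graded pieces of $[L]_e$ has Euler characteristic $\chi(X,\cO_X)$. Taking $L$ general and using Serre duality, we find
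\[ \chi(X,\omega_X)=\frac1e\sum_j(-1)^{n-j}\ell(G^j_e)\ \geq\ -\sum_{n-j\text{ odd}}\frac{\ell(G^j_e)}{e}. \]
Now let $e$ tend to infinity.
\end{proof}

\subsection{Slopes and Cartier modules}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (1), and choose $\xi$ with $\gamma_\xi$ dense (Lemma \ref{dense}).

\emph{Proof of (2).} Let $j<n$. By \eqref{growth} and Proposition \ref{generic}(3) with $N=e$, we have, for every $e$,
\[ \limsup_{s\to\infty}\frac{\mu(M^j(\bL_s))}{s}\leq\limsup_{s\to\infty}\frac{\ell(H^j_e(\bL_s))}{es}=\frac{\ell(G^j_e)}{e}. \]
So $\mu(M^j(\bL_s))\leq s\tau^j+o(s)$. The same two statements show that, for all $s$ and $N$,
\[ T^j(\bL_s)\geq\lim_{e\to\infty}\frac{\ell(H^j_e(\bL_s)/p^N)}{e}\geq s\limsup_{e\to\infty}\frac{\ell(G^j_e/p^N)}{e}. \]
By \eqref{tau}, this gives $T^j(\bL_s)\geq s\tau^j$. Comparing with \eqref{mu}, we get $h^j_\lambda(\bL_s)=o(s)$ for each $\lambda\in[0,1)$ and each $j<n$.

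Taking the slope $\lambda$ part is exact, and $\bL_s$ is an iterated extension of $s$ copies of $\bZ_p$. Therefore
\[ s\,(-1)^n\chi_\lambda(X)=\sum_{j=0}^n(-1)^{n-j}h^j_\lambda(\bL_s)=h^n_\lambda(\bL_s)+o(s), \]
and $(-1)^n\chi_\lambda(X)\geq0$.

\emph{Proof of (3).} Let $(\cM,\theta)$ be a Cartier module on $A$. Then $\cM_s=\cM\otimes_{\bZ_p}\bL_s$ is a Cartier module, and it is an iterated extension of $s$ copies of $\cM$. By the definition of $\gamma_\xi$ and base change,
\[ R\Gamma(A,\cF\otimes_{\bZ_p}\bL_s)\cong L\gamma_\xi^*R\widehat S(\cF)\otimes^L_{k[[t]]}k[t]/t^s, \]
naturally in the coherent sheaf $\cF$. Take $e$ as in Theorem \ref{HP}. The map $\theta^e$ induces a morphism $C\to C'$ of perfect complexes over $k[[t]]$. Since $\gamma_\xi$ is dense, the image of $H^i(C)\to H^i(C')$ is torsion for $i>0$.

Hence, modulo $t^s$, the induced map on $H^i$ has rank at most the sum of the lengths of the torsion submodules of $H^i(C')$ and $H^{i+1}(C)$. So $h^i_{ss}(\cM_s)$ is bounded in $s$ for $i>0$, and
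\[ s\,\chi_{ss}(A,\cM)=\chi_{ss}(A,\cM_s)=h^0_{ss}(\cM_s)+O(1). \]
This proves (3).

\emph{The converse.} Suppose that (1) fails. Then there is a finite morphism $B\to A$ from an abelian variety $B$ of $p$-rank zero and dimension $b\geq1$. After an isogeny, we may assume that $B$ has a principal polarization, with theta divisor $\Theta$.

The slopes $\lambda_i$ of $H^1_{\crys}(B/W)$ lie strictly between $0$ and $1$, and $\sum_\lambda\chi_\lambda(B)z^\lambda=\prod_i(1-z^{\lambda_i})$. Thus $\chi_0(B)=1$, while $\chi_\lambda(B)<0$ for $\lambda=\min\lambda_i$. So (2) fails.

Frobenius is nilpotent on $H^i(B,\cO_B)$ for $i>0$, so $\chi_{ss}(B,\omega_B)=(-1)^b$. The Cartier operator extends to $\omega_B(\Theta)$. The only cohomology of this sheaf is $H^0(B,\omega_B(\Theta))=H^0(B,\omega_B)$, on which the operator is nilpotent. Hence $\chi_{ss}(B,\omega_B(\Theta)/\omega_B)=-(-1)^b$. One of these two Cartier modules has $\chi_{ss}=-1$, and so does its direct image on $A$. So (3) fails.
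\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Serre duality and the Artin--Schreier sequence,
\[ (-1)^n\chi_{ss}(X,\omega_X)=\chi(X,\mathbb F_p)=\chi(X,\mathbb Q_p), \]
and this equals $\chi_0(X)$ by \cite[II.5]{Ill79}. Both inequalities now follow from Theorem \ref{B} and \eqref{crew}.

For sharpness, take a smooth curve $C$ of genus $2$ and $p$-rank $1$. Such curves exist for every $p$; see \cite{FvdG04}. The Jacobian of $C$ has a simple quotient $B$ of $p$-rank $1$, so $X=C^n$ is finite over $B^n$. The slopes of $H^1_{\crys}(C/W)$ are $0,\frac12,\frac12,1$. By the K\"unneth formula,
\[ \sum_\lambda\chi_\lambda(X)z^\lambda=(-2z^{1/2})^n. \]
For $n\geq2$, this gives $\chi_\lambda(X)=0$ for all $\lambda<1$. So equality holds, and the alternating sum of the domino numbers is $\chi(X,\omega_X)=1$.
\end{proof}

\subsection{Varieties not of general type}

For a Weil divisor $\Delta$ on a normal proper variety $Z$ over a field, write $\kappa(\Delta)\leq0$ if every $H^0(Z,m\Delta)$, $m\geq1$, has dimension at most one over $H^0(Z,\cO_Z)$. This property is preserved by pullback along finite surjective morphisms of normal varieties. Indeed, taking norms shows that the characteristic polynomial of a ratio of two sections has constant coefficients. By descending sections to a finite extension, it is also preserved by pullback to the normalization of the reduced geometric fiber.

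The next lemma is proved in \cite{HPZ19} for smooth varieties. We need it for normal ones, so we go through the argument of that paper in this generality.

\begin{lem}\label{HPZ}
Let $Z$ be a normal projective variety over an algebraically closed field of characteristic $p$, with $\kappa(K_Z)\leq0$. If the Albanese morphism $a\colon Z\to A$ is generically finite, then it is birational.
\end{lem}

\begin{proof}
By \cite[Proposition 1.4]{HPZ19}, which is stated for normal varieties, $a$ is separable. Let $\cM=a_*\omega_Z$, with its Cartier operator $\theta$, and put $K=\FM(\cM)$. Let $\cN$ be the image of $\cH^0K$ in $\varinjlim v^{e*}\cH^0K$, and let $\Sigma$ be its support. The map $\cN\to v^*\cN$ is injective, so $p\Sigma\subseteq\Sigma$. Moreover $|K_Z-a^*L|\neq\emptyset$ for all $L\in\Sigma$.

Suppose that $\dim\Sigma>0$, and let $\Sigma_0$ be a component of maximal dimension. By \cite[Lemma 1.1]{HPZ19}, it lies in a torsion translate of the abelian subvariety generated by $\Sigma_0-\Sigma_0$. So for a suitable $m$, every $L\in\Sigma_0$ belongs to an $m$-tuple of points of $\Sigma_0$ with sum zero. Each of the infinitely many classes $K_Z-a^*L$ then contains an effective subdivisor of the unique member of $|mK_Z|$. This is impossible. Hence $\Sigma$ is finite, and it consists of torsion points because $p\Sigma\subseteq\Sigma$. It follows that $\cV=\FM^{-1}(\cN)$ is a homogeneous vector bundle, which becomes trivial under some isogeny $A'\to A$ \cite[Lemma 1.3]{HPZ19}.

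By Theorem \ref{HP}, the structure map is nilpotent on each cohomology sheaf of the fiber of $K\to\cN$. This fiber is bounded, so $K\to v^{e*}K$ factors through $\cN$ for $e\gg0$. In other words, $\theta^e$ factors as
\[ F^e_*\cM\to\cV\to\cM. \]
The second map is surjective at the generic point of $a(Z)$, because $\theta^e$ is. In particular $\cV\neq0$. The first map is surjective, because its composite with $F^e_*\cV\to F^e_*\cM$ is the transform of the injection $\cN\to v^{e*}\cN$ of sheaves of finite length. So $\cM$ has full support, and $a$ is surjective.

Let $Z'$ be the normalization of a reduced component of $Z\times_AA'$. The trivializing sections of the pullback of $\cV$ give sections of the pullback of $K_Z$ to $Z'$. They span its generic stalk over the function field of $A'$. The space of all such sections has dimension at most one, so $Z'\to A'$ is birational. Thus the function field of $Z$ is a separable subextension of that of $A'$ over $A$. It is therefore the function field of an \'etale isogeny onto $A$. As $Z$ is normal, $a$ factors through this isogeny, which must be trivial by the universal property.
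\end{proof}

\begin{prop}\label{action}
Let $a\colon X\to A$ be as in Theorem \ref{D}. There is a nonzero abelian subvariety $B\subseteq A$ such that translation by any point of $B(k)$ lifts to a birational automorphism of $X$.
\end{prop}

\begin{proof}
\emph{Step 1: the Iitaka fiber.} Let $k_1$ be the algebraic closure in $k(X)$ of the field generated by ratios of pluricanonical forms of equal weight. Its transcendence degree is smaller than $n$. Choose normal projective models $S$ of $k_1$ and $X_1$ of $k(X)$, with morphisms $X_1\to X$ and $f\colon X_1\to S$. If $k_1\neq k$, we can arrange that $m_0K_{X_1}-f^*H_S$ is effective for some $m_0>0$ and some big Cartier divisor $H_S$. This uses that pluricanonical forms on the smooth variety $X$ stay regular on $X_1$.

Let $Z$ be the generic fiber of $f$, so that $\dim Z>0$. Any two sections of $mK_Z$ extend to sections of $mK_{X_1}+lf^*H_S$ for $l\gg0$. Their ratio is then a ratio of pluricanonical forms, so it lies in $k_1$. Hence $\kappa(K_Z)\leq0$; this is also clear if $k_1=k$. Let $Z\to P\to A_{k_1}$ be the Stein factorization. The first map is birational and the second is finite.

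\emph{Step 2: $P$ is a torsor under an abelian variety.} Let $\bar Z$ and $\bar P$ be the normalizations of the reduced base changes to $\bar k_1$. We apply \cite[Theorem 1.1]{Tan18} to the regular loci of $Z$ and $P$. It gives effective divisors $C$ and $C_P$ with
\[ K_Z|_{\bar Z}\sim K_{\bar Z}+C,\qquad K_P|_{\bar P}\sim K_{\bar P}+C_P, \]
where $C_P=0$ if and only if the regular locus of $P$ is geometrically normal. We have $\kappa(K_{\bar Z}+C)\leq0$, and hence $\kappa(K_{\bar Z})\leq0$.

By Lemma \ref{HPZ}, $\bar Z$ is birational to its Albanese variety. The latter is then finite over $A_{\bar k_1}$, so it equals $\bar P$. Let $\beta\colon\bar Z\to\bar P$ be the birational morphism. Pushing forward the first relation gives $\beta_*C\sim C_P$.

Suppose that $C_P\neq0$. Then $\beta_*C$ is a nonzero effective divisor on an abelian variety, so $h^0(2\beta_*C)\geq2$. Since $\bar P$ is smooth with trivial canonical class, $K_{\bar Z}$ is represented by an effective divisor containing every $\beta$-exceptional divisor. So some multiple of $K_{\bar Z}+C$ dominates $\beta^*\beta_*C$. This contradicts $\kappa(K_{\bar Z}+C)\leq0$.

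Thus $C_P=0$, and $P$ is geometrically normal by Serre's criterion. So $P_{\bar k_1}=\bar P$ is an abelian variety. By \cite[\S5]{LS24}, $P$ is a torsor under an abelian variety $B'$ over $k_1$, and $P\to A_{k_1}$ is equivariant for a homomorphism $\varphi\colon B'\to A_{k_1}$. The kernel of $\varphi$ is finite.

\emph{Step 3: the action.} Since $k$ is algebraically closed, Chow's theorem \cite[\S3]{Con06} shows that the image of $\varphi$ is $B_{k_1}$ for an abelian subvariety $B\subseteq A$, of dimension $\dim Z>0$. Choose an isogeny $\psi\colon B_{k_1}\to B'$ such that $\varphi\psi$ is multiplication by an integer $d>0$. Given $b\in B(k)$, write $b=db'$ with $b'\in B(k)$. Translation by $\psi(b')$ is an automorphism of $P$ covering translation by $b$. The function field of $P$ is $k(X)$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We use \cite[Theorem 1]{CR11}: if two smooth varieties over a perfect field are properly birational over a scheme, then the higher direct images of their canonical sheaves on that scheme are isomorphic. By Proposition \ref{action}, each sheaf $\cF=R^ia_*\omega_X$ therefore satisfies $t_b^*\cF\cong\cF$ for all $b\in B(k)$, where $t_b$ is translation by $b$.

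Let $\mathcal P_b$ be the line bundle on $\hA$ defined by $b$. The Fourier--Mukai transform turns this invariance into $R\widehat S(\cF)\otimes\mathcal P_b\cong R\widehat S(\cF)$. The perfect complex $R\widehat S(\cF)$ has rank $\chi(A,\cF)$. Taking determinants gives $\chi(A,\cF)\cdot b=0$ for all $b\in B(k)$. As $B\neq0$, this forces $\chi(A,\cF)=0$. Hence
\[ \chi(X,\omega_X)=\sum_i(-1)^i\chi(A,R^ia_*\omega_X)=0. \]

If $\dim X=3$, then $R^ia_*\omega_X$ has finite support for $i>0$ \cite[Proposition 2.6.1 of the arXiv version]{HP16}. This support is stable under $B$, so it is empty.
\end{proof}

\end{document}
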